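# Electric-Field Sensing at the Quartic Precision Limit with Globally Driven Rydberg Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

An asymmetrically blockaded Rydberg array senses an electric field through the interaction $V(E)$ between control and target atoms. Qiao *et al.* reported near-quadratic growth of its Fisher information with atom number $N$ in simulations of up to ten atoms. We determine the large-$N$ optimum of such arrays up to a dead time independent of $N$. With the atoms split almost evenly into controls and targets, one global drive of Rabi frequency at most $\Omega$ and a binary population readout give

$$F_C=[1+o(1)]\,\frac{N^4}{16}\,V'(E)^2\left(T-\frac{3\pi}{\Omega}\right)^2 .$$

The time $T$ includes all preparation and readout pulses, and the interaction is never switched off. No protocol in the model exceeds $N^4V'^2T^2/16$. For the original one-control array, we prove that resonant composite pulses of fixed depth give only $O(N^{4/3})$, whereas three explicit pulses reach the quadratic limit. The results are analytical and concern the closed, uniformly coupled model.

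## I. Introduction

Rydberg atoms respond strongly to electric fields, and optical tweezers allow them to be assembled into microscopic sensors [1,2]. Near a Förster resonance the interaction between two atoms also depends sharply on the field, so the blockade itself can serve as the signal [2]. Microwave dressing can make the blockade asymmetric: control atoms interact with target atoms, while interactions inside each group vanish [3].

Qiao *et al.* [4] combined these effects in a sensor with one control atom and a ring of targets. For $N\le10$ they fitted exponents of $1.88$–$2.09$ to the classical Fisher information (CFI). They also raised the quantum Fisher information (QFI) by choosing the phases of resonant pulses with reinforcement learning. Their fits leave open both the large-$N$ behavior and the best attainable precision.

A two-body signal permits $N^4$ scaling if a suitable cat state is supplied [5], and $N^3$ scaling with product states [6]. The difficulty is to prepare and read out the cat while the interaction stays on. Asymmetric-blockade schemes do this by selecting atoms or transitions [3,7]. Twisting schemes [8,9] use collective rotations, which must outrun an interaction shift that grows with $N$. The recent Rydberg sensor of Kitson *et al.* [10] needs only a global drive, but it uses an $N$th-order transition, and the reported pulse lengthens from $0.41\,\mu$s at $N=2$ to $11.4\,\mu$s at $N=6$. That sensor and central-spin protocols [11,12] address one-body signals and reach $N^2$.

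Here we count all pulse time and keep the Rabi frequency fixed as $N$ grows. First, we show that the pulse family of Ref. [4] cannot sustain quadratic scaling at fixed depth. Second, we recover quadratic scaling with three pulses on the same array and with the same readout. Third, and mainly, we reach the $N^4$ limit, including its prefactor, by using many control atoms. The required cat state is prepared in a time tending to $2\pi/\Omega$. Fourth, we show that at long times the limit is also attained by every finite array with fewer controls than targets.

Section II defines the model and Sec. III treats the planar array. Section IV contains the main construction and Sec. V applies it to vector fields. Section VI discusses its limitations and Sec. VII concludes.

## II. Model and Hamiltonian

Take $a$ controls and $b$ targets, with $N=a+b$. Each atom has a ground state $|0\rangle$ and a Rydberg state $|1\rangle$. Let $M_A$ and $M_B$ count excited controls and targets, and put $M=M_A+M_B$. With $\hbar=1$ and $\sigma^+=|1\rangle\langle0|$,

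$$H(t)=\frac12\sum_{i=1}^N\left[w(t)\sigma_i^++w^*(t)\sigma_i^-\right]+V(E)\,G,\qquad G=M_AM_B,\qquad |w|\le\Omega. \tag{1}$$

The planar array of Ref. [4] is the case $a=1$. The dressing of Ref. [3] allows $a>1$.

We write $|m,m'\rangle$ for the symmetric state with $m$ excited controls and $m'$ excited targets. Every protocol starts in $|0,0\rangle$. As in Ref. [4], estimation is local: pulses are designed for an operating field and held fixed when differentiating.

At that field we assume that $V$ and $V'=dV/dE$ are nonzero and independent of $N$. We may take $V>0$, because $(V,w)\to(-V,-w^*)$ only conjugates the state. Distances between states are norms up to a global phase, and $C$ denotes an absolute constant.

### Precision limit

The derivative of the final state is $\partial_V\psi(T)=-i\int_0^TU(T,t)G\psi(t)\,dt$. Its component orthogonal to $\psi(T)$ gives the standard bound [5]

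$$\sqrt{F_C}\le\sqrt{F_Q}\le2|V'|\int_0^T\Delta G(t)\,dt\le|V'|\,abT\le\frac{N^2}{4}|V'|T, \tag{2}$$

where $\Delta G$ is the standard deviation and $0\le G\le ab$.

A bounded drive also forces a dead time. Each atomic population obeys $|\dot p|\le\Omega\sqrt{p(1-p)}$. For $\Omega t\le\pi/2$ this gives $\langle G\rangle\le ab\sin^2(\Omega t/2)$. Since $(\Delta G)^2\le\langle G\rangle(ab-\langle G\rangle)$, we have $2\Delta G\le ab\sin\Omega t$ on that interval. Hence, for $T\ge\pi/2\Omega$,

$$F_Q\le(V'ab)^2\left(T-\frac{\pi/2-1}{\Omega}\right)^2. \tag{3}$$

### Binary readout

Suppose the measurement tests for one configuration $|f\rangle$. Let $\chi(t)=U(t,T)|f\rangle$, so that the success probability is $P=|\langle\chi(t)|\psi(t)\rangle|^2$ for every $t$. Inserting the derivative above into $F_C=(\partial_EP)^2/[P(1-P)]$ gives

$$F_C=\frac{4V'^2P}{1-P}\left(\int_0^T\operatorname{Im}\frac{\langle\chi|G|\psi\rangle}{\langle\chi|\psi\rangle}\,dt\right)^2. \tag{4}$$

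Near $P=1/2$, errors $\epsilon$ in $\psi$ and $\chi$ change the integrand by $O(\epsilon\,ab)$. Norm estimates at the operating field therefore control the CFI.

### Collective blockade

A *shifted pulse* has $w=\Omega e^{-ibVt}$, up to a constant phase. In its rotating frame, apart from an additive constant,

$$\tilde H=\frac\Omega2\sum_i\sigma_i^x+V(b-M_A)(b-M_B). \tag{5}$$

Frame changes and constant drive phases are generated by $M$, which commutes with $G$ and with the readout.

The following lemma, proved in Appendix A, says when a global drive rotates one group and leaves the other frozen.

**Lemma 1.**

(i) Let $w(t)\ge0$ be continuous and piecewise smooth. Let one group, of $q$ atoms, start in $\phi^{\otimes q}$, and let the other, of $r$ atoms, start in $|0\rangle^{\otimes r}$. Let $\phi(t)$ evolve under $w\sigma^x/2$, and suppose $\mu(t)=q|\langle1|\phi(t)\rangle|^2\ge1$ throughout. Then the distance of the true state from $\phi(t)^{\otimes q}|0\rangle^{\otimes r}$ never exceeds

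$$C\left\{\max_t\frac{\sqrt r\,w}{V\mu}+\int\left[\frac{\sqrt{rN}\,w^2}{V\mu^{3/2}}+\frac{\sqrt r\,(Vw+|\dot w|)}{V\mu}\right]dt\right\}. \tag{6}$$

(ii) Let $a<b$, and apply $\tilde H$ for a time at most $\pi/\Omega$. The state $\phi^{\otimes a}|1\rangle^{\otimes b}$ follows $\phi(t)^{\otimes a}|1\rangle^{\otimes b}$, with $\phi(t)=e^{-i\Omega t\sigma^x/2}\phi$. The state $|a,0\rangle$ stays in place. Both errors are at most $C\Omega N^{3/2}/[V(b-a)^2]$.

## III. Planar-array electric-field sensing

We first bound every sequence available to the learning agent of Ref. [4].

**Theorem 1.** Consider $k$ resonant square pulses of amplitude $\Omega$, with arbitrary phases and lengths and total duration $T$. For $a=1$,

$$F_Q\le C(V'T)^2(1+\Omega/V)^2(k+\Omega T)^2N^{4/3}. \tag{7}$$

For any $a$, $F_Q\le(2V'Tk\Omega/V)^2N^2$.

*Proof.* For $a=1$, compare the true state with $\Phi(t)=|0\rangle\phi(t)^{\otimes b}$, where $\phi$ is the state of a single driven atom. During one pulse its population is $(1-\rho\cos s)/2$, where $0\le\rho\le1$ and $s=\Omega(t-t_*)$ is reduced to $[-\pi,\pi]$. Thus $\mu\ge bs^2/2\pi^2$.

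Cut the evolution at the ends of pulses and wherever $|s|=N^{-1/3}$. This gives at most $C(k+\Omega T)$ intervals.

On an interval with $|s|\le N^{-1/3}$, we have $\|(H-i\partial_t)\Phi\|=\Omega/2$, so the error grows by at most $N^{-1/3}$. On any other interval, Lemma 1(i) applies with $r=1$ once $N$ exceeds an absolute constant. Its three terms are of order $(\Omega/V)N^{-1/3}$, $(\Omega/V)N^{-1/3}$ and $N^{-2/3}$. Smaller $N$ are covered by enlarging $C$. Therefore

$$\operatorname{dist}(\psi(t),\Phi(t))\le C(1+\Omega/V)(k+\Omega T)N^{-1/3}. \tag{8}$$

Because $G\Phi=0$, $\Delta G$ is at most $b$ times this distance. Equation (2) gives Eq. (7).

For general $a$, the norm $\|H\psi\|$ is conserved within each pulse. It starts at no more than $N\Omega/2$ and increases by at most $N\Omega$ at each switch. Hence $V\|G\psi\|\le kN\Omega$, and Eq. (2) applies again. ∎

Theorem 1 is compatible with the finite-size fits of Ref. [4], but it shows that they cannot be extrapolated. In a large array the targets blockade the control before it is appreciably excited. Shifted pulses overcome this blockade.

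**Theorem 2.** Let $a=1$ and fix $T\ge2\pi/\Omega$. Apply a resonant $\pi$ pulse, a shifted $\pi/2$ pulse, a wait of $T-2\pi/\Omega$, and a second shifted $\pi/2$ pulse in quadrature with the first. The full-excitation readout of Ref. [4] then gives

$$F_C=[1+O(N^{-1/3})]\,V'^2(N-1)^2\left(T-\frac{2\pi-2}{\Omega}\right)^2. \tag{9}$$

*Proof.* By Eq. (8), the first pulse prepares $|0,b\rangle$ with error $O(N^{-1/3})$. It contributes $O(bN^{-1/3})$ to the integral in Eq. (4).

By Lemma 1(ii), the remainder is a Ramsey sequence on $\{|0,b\rangle,|1,b\rangle\}$, with error $O(N^{-1/2})$. In the ideal sequence, the Bloch vectors $\mathbf s$ of $\psi$ and $\mathbf f$ of $\chi$ are perpendicular. Thus $P=1/2$, and the integrand is $b(\mathbf s\times\mathbf f)_z/2$ up to a fixed sign.

The vector $\mathbf s\times\mathbf f$ is vertical during the wait. In either pulse it is tilted by $\Omega t'$, where $t'$ is the time measured from the wait. The integral therefore has magnitude $(b/2)(T-2\pi/\Omega+2/\Omega)$. ∎

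At equal $T$ and $\Omega$, this sequence beats every resonant sequence of fixed depth by a factor growing at least as $N^{2/3}$.

## IV. Composite pulse sequences at the quartic limit

Equation (2) favors $a\simeq b$. Changing the array is not enough, since Theorem 1 still limits resonant sequences of fixed depth to $O(N^2)$. Our main result supplies the pulses that are needed.

**Theorem 3.** Fix $\Omega$, $V$ and $T>4\pi/\Omega$. Let $N\to\infty$ with $a/N\to\alpha\in(0,1/2)$. There are global drives with $|w|\le\Omega$ for which testing whether all atoms end in the ground state gives

$$F_C=[1+o(1)]\,(V'ab)^2\left(T-\frac{3\pi}{\Omega}\right)^2. \tag{10}$$

The same holds along a suitable sequence with $a/N\to1/2$, for which $(ab)^2=[1+o(1)]N^4/16$.

Comparison with Eq. (3) shows that the exponent, the prefactor and the order $1/\Omega$ of the dead time are all optimal.

The construction starts from a cat state containing a bounded number of excitations. Write $|\theta\rangle=e^{-i\theta\sigma^x/2}|0\rangle$.

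**Lemma 2.** Fix $K,\eta>0$, let $a/N\to\alpha\in(0,1/2)$, and put $\theta_0=K/\sqrt N$. For all large $N$, a global sequence of duration at most $\eta$ prepares

$$\frac{|\theta_0\rangle^{\otimes a}|0\rangle^{\otimes b}+i\,|0\rangle^{\otimes a}|\theta_0\rangle^{\otimes b}}{\sqrt2} \tag{11}$$

with error at most $\eta$.

Appendix B constructs this sequence. It can be so short because the drive couples to weakly excited collective states with strength $\Omega\sqrt N$.

*Proof of Theorem 3.*

**Step 1: seed.** Prepare the state (11), with $K$ large.

**Step 2: amplification.** Apply a resonant pulse with a ramped front, defined by

$$w=\dot\theta=\min\{\Omega,\;VN^{1/4}\theta^{3/2}\},\qquad\theta_0\le\theta\le\pi. \tag{12}$$

Put $z=\sqrt N\theta$. The pulse lasts at most

$$\frac\pi\Omega+\int_K^\infty\frac{dz}{Vz^{3/2}}=\frac\pi\Omega+\frac{2}{V\sqrt K}.$$

Apply Lemma 1(i) to each term of Eq. (11), taking the excited group as the one that rotates. For large $N$, both terms have $\mu\ge\alpha z^2/2\pi^2$, which exceeds $1$ for large $K$. Equation (12) gives

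$$\sqrt N\,w\le Vz^{3/2},\qquad\sqrt N\,w\,dt=dz,\qquad\sqrt N\,|\dot w|\,dt\le\tfrac32Vz^{1/2}dz.$$

The error (6) is therefore bounded by an $\alpha$-dependent constant times

$$K^{-1/2}+\int_K^\infty(z^{-3/2}+z^{-2})\,dz=O(K^{-1/2}),$$

uniformly in $N$. The two terms become $|a,0\rangle$ and $|0,b\rangle$. Up to this error, both stay in the kernel of $G$ throughout the pulse.

**Step 3: conditional inversion.** Apply a shifted $\pi$ pulse. By Lemma 1(ii), it leaves $|a,0\rangle$ in place and takes $|0,b\rangle$ to $|a,b\rangle$, with error $O(N^{-1/2})$.

Now let $K\to\infty$ and $\eta\to0$ sufficiently slowly with $N$. Steps 1–3 take a time $\tau=2\pi/\Omega+o(1)$, and their propagator $U$ satisfies

$$U|0,0\rangle=\frac{e^{i\beta_0}|a,0\rangle+e^{i\beta_1}|a,b\rangle}{\sqrt2}+o(1). \tag{13}$$

The two components carry the extreme eigenvalues $0$ and $ab$ of $G$.

**Step 4: interrogation and readout.** Wait for $T-2\tau$. Then apply the mirrored drive $e^{i\varphi}w^*(\tau-t)$, with $t$ measured from the end of the wait. Since $G$ is real and diagonal, its propagator is $e^{i\varphi M}U^{\mathsf T}e^{-i\varphi M}$. This is an echo readout in the spirit of Ref. [13], and it does not require reversing the sign of $V$.

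Propagating $|0,0\rangle$ backward through the readout gives $e^{i\varphi M}$ applied to the complex conjugate of Eq. (13). The two components differ in $M$ by $b$, so $\varphi$ can set their relative phase to any value.

Let $\psi_0(t)$ and $\psi_1(t)$ be the exact solutions proportional to $|a,0\rangle$ and $|a,b\rangle$ during the wait. Choose their phases and $\varphi$ so that, up to global phases and at all times,

$$\psi=\frac{\psi_0+\psi_1}{\sqrt2}+o(1),\qquad\chi=\frac{\psi_0+i\psi_1}{\sqrt2}+o(1).$$

In particular $P\to1/2$. For $t\le\tau$, the mirror construction gives $\psi_j(T-t)\propto e^{i\varphi M}\overline{\psi_j(t)}$. The distribution of $G$ in $\psi_j$ is thus the same at $t$ and at $T-t$.

The seed and its mirror image last $o(1)$, so they contribute $o(ab)$ to the integral in Eq. (4). At all other times, Steps 2 and 3 give $\|G\psi_0\|=o(ab)$. The integrand is then $-\langle\psi_1|G|\psi_1\rangle/2+o(ab)$.

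Up to $o(1)$, the ratio $\langle\psi_1|G|\psi_1\rangle/ab$ equals $0$ in Step 2, $\sin^2(\Omega t'/2)$ at time $t'$ into Step 3, and $1$ during the wait. Its integral over the whole protocol tends to

$$\left(T-\frac{4\pi}\Omega\right)+2\cdot\frac{\pi}{2\Omega}=T-\frac{3\pi}\Omega.$$

This proves Eq. (10). For the last statement, apply the result to $\alpha_j=1/2-1/j$ and let $j$ grow sufficiently slowly with $N$. ∎

### A four-pulse version

The seed of Lemma 2 uses many pulses, but the exponent four does not depend on that. Replace the seed by two resonant pulses of area $\theta_0/2$, separated by a wait of $\pi/V$. Appendix B shows that the resulting overlap with each of the two product states in Eq. (11) tends to $1/2$.

After Steps 2 and 3, the values $G=0$ and $G=ab$ therefore each have probability at least $1/4-o(1)$. Hence $(\Delta G)^2\ge[1/8-o(1)](ab)^2$. After a further wait $t_w$, the triangle inequality for $\partial_V\psi$ gives

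$$\sqrt{F_Q}\ge|V'|\,ab\left[\frac{t_w}{\sqrt2}-\frac{2\pi}\Omega-\frac\pi V-o(1)\right]. \tag{14}$$

Four global pulses thus give at least half of the maximal QFI at long times.

### Finite arrays

**Theorem 4.** For every $1\le a<b$ there is a finite $\tau_*$, independent of $T$, such that for all $T>\tau_*$ a global drive and the ground-state readout give $F_C\ge(V'ab)^2(T-\tau_*)^2$.

*Proof.* Appendix C shows that $(|0,0\rangle+|a,b\rangle)/\sqrt2$ can be prepared exactly in some time $\tau$. Use the readout of Step 4 with $P=1/2$. During the wait, the integrand of Eq. (4) is constant with magnitude $ab/2$. During the pulses its magnitude is at most $ab/\sqrt2$, as one sees by replacing $G$ with $G-ab/2$. We may therefore take $\tau_*=5\tau$. ∎

For $N=10$, the choice $(a,b)=(4,6)$ exceeds the upper bound for every one-control protocol by a factor tending to $(24/9)^2\simeq7.1$ at long times, at equal $V'$.

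## V. Vectorial electric-field sensing

Place the two groups in compact clusters on the $z$ axis. Adopt the angular law used in Ref. [4],

$$V(\mathbf E)=c(|\mathbf E|)(1-3\cos^2\Theta),$$

where $\Theta$ is the angle between the total field and that axis. To measure a weak unknown field, perform three runs with bias fields $E_0\hat{\mathbf x}$, $E_0\hat{\mathbf y}$ and $E_0\hat{\mathbf z}$. Choose $E_0$ so that $c$ and $c'$ are nonzero there.

The angular derivative vanishes at all three settings. The gradients of $V$ are therefore $c'\hat{\mathbf x}$, $c'\hat{\mathbf y}$ and $-2c'\hat{\mathbf z}$. By Theorem 3, the combined Fisher matrix is

$$\mathbf F_C=[1+o(1)]\,(c'ab)^2\left(T-\frac{3\pi}\Omega\right)^2\operatorname{diag}(1,1,4). \tag{15}$$

Each Cartesian component, including its sign, is locally measurable with quartic Fisher information.

A single bias along $z$, as proposed for the six-target array of Ref. [4], does not fix all signs. The reflections $E_x\to-E_x$ and $E_y\to-E_y$ preserve every coupling of that array, with or without the bias.

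## VI. Implementation considerations

**Calibration.** The pulses depend on the operating value of $V$. The fringe is unambiguous over a field range of order $1/(ab|V'|T)$, so a coarser estimate must come first.

**Discrete phases.** Fast switching among $w\in\{\pm\Omega,\pm i\Omega\}$ reproduces any time-averaged drive with $|w|\le\Omega/\sqrt2$. At fixed $N$, the propagators converge uniformly as the switching is refined, and so does Eq. (4). Equation (10) therefore holds within the four-phase alphabet of Ref. [4], with $\Omega$ replaced by $\Omega/\sqrt2$. By Theorem 1, the number of segments must then grow with $N$.

**Decoherence.** Add the decay and dephasing of Ref. [4], and put $\Lambda=N(\gamma_{\rm dec}+\gamma_{\rm dep})$. The dissipator has induced trace norm at most $2\Lambda$. Duhamel's formula shows that $P$ changes by $O(\Lambda T)$ and $\partial_VP$ by $O(ab\,\Lambda T^2)$. The results persist while $\Lambda T\ll1$. We do not claim quartic scaling at fixed noise rates as $N\to\infty$.

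**Range of the model.** Uniform coupling is exact for one control at the center of a ring in a transverse field. It is an idealization for two clusters. Like Ref. [4], we also treat the pair shifts as additive and omit single-atom Stark shifts. Microscopically the field couples to individual dipoles, of some scale $d$, which limits the QFI to order $(NdT)^2$. The quartic law can therefore describe real atoms only while $N|V'|\lesssim d$.

**Convergence.** We give no rate for the $o(1)$ term in Theorem 3 and no explicit value of $\tau_*$ in Theorem 4. Neither theorem predicts the gain of a particular ten-atom experiment at short times.

## VII. Conclusion

A global drive of fixed strength can bring an asymmetrically blockaded array to its precision limit with a time overhead independent of its size. With one control atom, three pulses give quadratic Fisher information, while resonant sequences of fixed depth are limited to $O(N^{4/3})$. With nearly equal groups, a binary readout attains $N^4V'^2(T-3\pi/\Omega)^2/16$ asymptotically. The optimal dead time lies between $(\pi/2-1)/\Omega$ and $3\pi/\Omega$. Its exact value, and the extension to nonuniform couplings, remain open.

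## Appendix A: Supplemental material on collective blockade

We prove Lemma 1. Call the frozen atoms spectators, and let $S$ count those that have left their initial level. Part (i) and the first claim of part (ii) both concern

$$H=\frac w2(X+X_S)+D(m)S.$$

Here $X$ and $X_S$ are the sums of $\sigma^x$ over the $q$ rotating atoms and the $r$ spectators, and $m$ counts the excited rotating atoms.

- In (i), $D(m)=Vm$, and we set $u_m=1/[V(m+1)]$.
- In (ii), $D(m)=V(b-m)$, and we set $u_m=1/D(m)$.

A spectator with detuning $1/u$ has lower eigenvalue $e(u)=(u^{-1}-\sqrt{u^{-2}+w^2})/2$ and mixing angle $\arctan(wu)$. Let $|s(u)\rangle$ be the $r$-fold tensor power of that eigenvector. Its derivative with respect to the angle has norm $\sqrt r/2$, and each spectator is flipped with probability at most $(wu/2)^2$. Consequently,

$$|e'(u)|\le\frac{w^2}4,\qquad\|\partial_us\|\le\frac{\sqrt r\,w}2,\qquad\|\partial_ts\|\le\frac{\sqrt r\,|\dot w|u}2,\qquad\|Ss\|\le\frac{\sqrt r\,wu}2+\frac{rw^2u^2}4. \tag{A1}$$

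Expand $\phi(t)^{\otimes q}=\sum_mc_m|m\rangle$. Write $s_m=s(u_m)$ and use the trial state

$$\Psi=\sum_mc_m|m\rangle|s_m\rangle.$$

For a function of $m$, put $\|f\|_c^2=\sum_m|c_m|^2|f_m|^2$. The trial state is within $\sqrt r\,w\|u\|_c/2$ of the product state in the lemma.

Since $i\dot c=(w/2)Xc$, for any $\bar u(t)>0$ we have

$$\begin{aligned}[H-i\partial_t-re(\bar u)]\Psi={}&\sum_mc_m|m\rangle\Big\{r[e(u_m)-e(\bar u)]+[D(m)-u_m^{-1}]S-i\partial_t\Big\}|s_m\rangle\\&+\frac w2\sum_{m,\pm}c_mX_{m\pm1,m}|m\pm1\rangle\big(|s_m\rangle-|s_{m\pm1}\rangle\big).\end{aligned}$$

By Eq. (A1), the norm of this residual is at most

$$\frac{rw^2}4\|u-\bar u\|_c+\frac{\sqrt r\,|\dot w|}2\|u\|_c+\frac{\sqrt r\,w^2}4\sum_\pm\|h^\pm\|_c+V\left[\frac{\sqrt r\,w}2\|u\|_c+\frac{rw^2}4\|u^2\|_c\right], \tag{A2}$$

where $h_m^\pm=X_{m\pm1,m}(u_{m\pm1}-u_m)$. The last bracket is absent in case (ii).

The scalar $re(\bar u)$ only changes the global phase. By Duhamel's formula, the total error is at most the time integral of Eq. (A2) plus the distances at the two endpoints.

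**Case (i).** The weights $|c_m|^2$ are binomial with mean $\mu\ge1$. Shifting the summation index gives $\mathbb E[1/((m+1)\cdots(m+j))]\le\mu^{-j}$, and hence

$$\mathbb E(m+1)^{-j}\le j!\,\mu^{-j}.$$

Also $\mathbb E(m-\mu)^4\le3\mu^2+\mu\le4\mu^2$.

Choose $\bar u=1/[V(\mu+1)]$, so that $|u_m-\bar u|=|m-\mu|u_m/(\mu+1)$. From $X_{m+1,m}^2=(m+1)(q-m)$ we get $|h_m^\pm|^2\le2q/[V^2(m+1)^3]$. The moment bounds and the Cauchy–Schwarz inequality now give

$$\|u\|_c\le\frac C{V\mu},\qquad\|u^2\|_c\le\frac C{V^2\mu^2},\qquad\|u-\bar u\|_c\le\frac C{V\mu^{3/2}},\qquad\|h^\pm\|_c\le\frac{C\sqrt q}{V\mu^{3/2}}.$$

Substituting these into Eq. (A2), with $q,r\le N$, proves Eq. (6).

**Case (ii), rotating state.** Put $g=b-a$ and $\bar u=1/[V(b-\mu)]$, where $\mu$ is the mean of $m$. Then

$$\|u\|_c\le\frac1{Vg},\qquad\|u-\bar u\|_c\le\frac{\sqrt a}{2Vg^2},\qquad\|h^\pm\|_c\le\frac a{Vg^2}.$$

Integration over a time $\pi/\Omega$ gives $C\Omega N^{3/2}/(Vg^2)$. The endpoint terms obey the same bound because $g\le N$.

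**Case (ii), stationary state.** Put $L=a-M_A$. The diagonal part of Eq. (5) is $VbL-VgM_B-VLM_B$, up to a constant.

Without the last term the atoms evolve independently. Starting from $|a,0\rangle$, the means of $L$ and $M_B$ then never exceed $\lambda=N\Omega^2/(Vg)^2$. If $\lambda>1$, the claim is trivial. Otherwise this product state $\Phi$ stays within $2\sqrt\lambda$ of $|a,0\rangle$ and satisfies $\|LM_B\Phi\|\le2\lambda$. Restoring the last term adds an error of at most $2\pi V\lambda/\Omega$. Both errors obey the stated bound. ∎

## Appendix B: Supplemental material on the seed state

We prove Lemma 2. The proof uses three known ideas: large displacements amplify a weak nonlinearity [14,15], loops of conditional displacements generate a quadratic phase [16], and that phase produces a cat state [17]. A bosonic description of cat preparation in Rydberg ensembles appears in Ref. [18]. The additional task here is to separate two groups that receive the same drive.

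**Bosonic limit.** Identify $|m,m'\rangle$ with the Fock states of two modes $\hat A$ and $\hat B$, and extend the spin operators by zero. Define

$$\mathcal D(x,y)=\exp(x\hat A^\dagger+y\hat B^\dagger-\mathrm{H.c.}),\qquad\beta=1-\alpha,\qquad\mathbf v=(\sqrt\alpha,\sqrt\beta).$$

Let $J^\pm=\sum_i\sigma_i^\pm$. A pulse with $w=i\Omega\xi/|\xi|$ and duration $t=2|\xi|/(\Omega\sqrt N)$ has propagator

$$\exp\left[(\xi J^+-\xi^*J^-)/\sqrt N-iVtG\right].$$

On finite combinations of Fock states, its generator converges to that of $\mathcal D(\xi\mathbf v)$. These vectors form a common core. Convergence of self-adjoint generators on a common core implies strong convergence of their unitaries [19, Theorems VIII.21 and VIII.25].

Any fixed list of such pulses and waits therefore converges strongly to a product of operators $\mathcal D(\xi\mathbf v)$ and $e^{-iVtG}$. Its duration converges to the total waiting time.

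Call a unitary *fast* if, up to phases, it is a strong limit of these products with total waiting time tending to zero. Products of fast unitaries are fast. It suffices to prepare the bosonic limit of Eq. (11) with a fast unitary.

**Reflections.** Let $\mathbf z=(x,y)$ be a real unit vector such that every $\mathcal D(\xi\mathbf z)$ is fast. Substituting $\hat A\to\hat A+i^j\xi x$ and $\hat B\to\hat B+i^j\xi y$ gives, for $\xi>0$,

$$\frac14\sum_{j=0}^3\mathcal D(i^j\xi\mathbf z)^\dagger\,G\,\mathcal D(i^j\xi\mathbf z)=G+\xi^2\hat F^\dagger\hat F+\xi^4x^2y^2,\qquad\hat F=y\hat A+x\hat B. \tag{B1}$$

Cycle $n$ times through the four displaced waits, using a total waiting time $\pi/(V\xi^2)$. The right side of Eq. (B1) preserves each finite-dimensional sector of fixed $M$. On such a sector, one cycle differs from the averaged evolution by $O(n^{-2})$.

Letting $n\to\infty$ gives $\exp[-i\pi(\hat F^\dagger\hat F+G/\xi^2)]$ up to a phase. Letting $\xi\to\infty$ then shows that $R=e^{-i\pi\hat F^\dagger\hat F}$ is fast. This operator fixes the vacuum and reflects displacements:

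$$R\,\mathcal D(\boldsymbol\zeta)\,R=\mathcal D\big(\boldsymbol\zeta-2(\mathbf f\cdot\boldsymbol\zeta)\mathbf f\big),\qquad\mathbf f=(y,x).$$

**Independent displacements.** Take $\mathbf z=\mathbf v$. Since $0<\alpha<1/2$, the vector $\mathbf f=(\sqrt\beta,\sqrt\alpha)$ is neither parallel nor perpendicular to $\mathbf v$. Thus $\mathbf v$ and its reflection span $\mathbb C^2$, and every two-mode displacement is fast. The previous step now applies to every $\mathbf z$, so every real reflection is fast as well.

**Quadratic phase.** Let $\mathcal D_A$ displace only the first mode. On the sector $M_B=m$,

$$\mathcal D_A(-\xi)e^{-i\lambda G}\mathcal D_A(\xi)=e^{-i|\xi|^2\sin\lambda m}\,\mathcal D_A\big(\xi(e^{-i\lambda m}-1)\big)\,e^{-i\lambda mM_A}.$$

Given $\zeta\ne0$, set $\lambda=|\zeta|^2/(2\pi l)$ and $\xi=i\zeta/\lambda$, and let the integer $l$ tend to infinity. Then $|\xi|^2\sin\lambda m=2\pi lm+o(1)$. The operator converges strongly to $\mathcal D_A(\zeta M_B)$, which is therefore fast.

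With $\zeta=\sqrt\pi/2$, four such operators give

$$\mathcal D_A(\zeta M_B)\mathcal D_A(i\zeta M_B)\mathcal D_A(-\zeta M_B)\mathcal D_A(-i\zeta M_B)=e^{-i\pi M_B^2/2}=e^{-i\pi/4}\,\frac{1+i(-1)^{M_B}}{\sqrt2}. \tag{B2}$$

**Assembly.** Write $|x,y\rangle_{\rm c}$ for a coherent state, and put $\kappa=-iK/4$. Displace the vacuum to $|0,\kappa\rangle_{\rm c}$ and apply Eq. (B2). Next apply the reflection taking $(0,1)$ to $(\sqrt\alpha,-\sqrt\beta)$. Finally apply $\mathcal D(\kappa\mathbf v)$. All amplitudes are real multiples of $\kappa$, so the last displacement adds no relative phase. The result is

$$\frac{|2\kappa\sqrt\alpha,0\rangle_{\rm c}+i\,|0,2\kappa\sqrt\beta\rangle_{\rm c}}{\sqrt2},$$

which is the limit of Eq. (11). ∎

**The two-pulse seed.** A wait of $\pi/V$ applies

$$(-1)^G=\tfrac12\left[1+(-1)^{M_A}+(-1)^{M_B}-(-1)^M\right].$$

Placed between two displacements $\mathcal D(\kappa\mathbf v)$, it turns the vacuum into

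$$\tfrac12\left(|2\kappa\sqrt\alpha,2\kappa\sqrt\beta\rangle_{\rm c}+|2\kappa\sqrt\alpha,0\rangle_{\rm c}+|0,2\kappa\sqrt\beta\rangle_{\rm c}-|0,0\rangle_{\rm c}\right).$$

The four terms become orthogonal as $K\to\infty$. This gives the overlaps used for Eq. (14).

## Appendix C: Supplemental material on finite arrays

We use the Lie-algebra criterion: a right-invariant system on a compact connected group is controllable with bounded controls if its drift and control terms generate the full Lie algebra [20]. Related results for symmetric spin networks are given in Ref. [21].

Let $\mathfrak g$ be the complex Lie algebra generated by $G$ and $J^\pm$ on the span of the states $|m,m'\rangle$. It is closed under adjoints. It contains each eigencomponent of $J^+$ under commutation with $G$, namely

$$Y_j=J_A^+\,\Pi(M_B=j)+J_B^+\,\Pi(M_A=j),$$

where $\Pi$ denotes a projector and $J^+_{A}$, $J^+_{B}$ act on one group.

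Since $b>a$, we have $Y_b=J_A^+\Pi(M_B=b)$. Thus $Z=[Y_b,Y_b^\dagger]=(2M_A-a)\Pi(M_B=b)$, and

$$[Z,Y_0]=-a\sqrt b\,|0,b\rangle\langle0,b-1|,\qquad\big[Y_b,|0,b\rangle\langle0,b-1|\big]=\sqrt a\,|1,b\rangle\langle0,b-1|.$$

These operators and their adjoints generate $\mathfrak{sl}(W)$ for the three-dimensional space $W$ spanned by $|0,b-1\rangle$, $|0,b\rangle$ and $|1,b\rangle$.

Suppose $\mathfrak{sl}(W)\subset\mathfrak g$ with $\dim W\ge3$, and suppose $W$ is not invariant. Choose $Y\in\mathfrak g$ and orthonormal $e_1,e_2,e_3\in W$ such that $Ye_1$ has a nonzero component $e_\perp$ orthogonal to $W$. Then

$$\big[[Y,|e_1\rangle\langle e_2|],|e_2\rangle\langle e_3|\big]-|e_\perp\rangle\langle e_3|\in\mathfrak{sl}(W).$$

Hence $|e_\perp\rangle\langle e_3|$ and its adjoint belong to $\mathfrak g$, and so does $\mathfrak{sl}(W\oplus\mathbb Ce_\perp)$.

Repeating this step ends at an invariant space $W$. That space contains $(J^-)^b|0,b\rangle\propto|0,0\rangle$ and $(J^+)^a|0,b\rangle\propto|a,b\rangle$. By the criterion, every unitary on $W$ is reachable up to a phase in finite time. In particular, $(|0,0\rangle+|a,b\rangle)/\sqrt2$ can be prepared exactly. ∎

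## References

1. C. L. Degen, F. Reinhard, and P. Cappellaro, Rev. Mod. Phys. **89**, 035002 (2017).
2. P. Kitson, W. J. Chetcuti, G. Birkl, L. Amico, and J. Polo, arXiv:2509.01665.
3. J. T. Young, P. Bienias, R. Belyansky, A. M. Kaufman, and A. V. Gorshkov, Phys. Rev. Lett. **127**, 120501 (2021).
4. S.-Q. Qiao, X.-K. Song, S.-L. Su, L. Ye, and D. Wang, arXiv:2608.01832.
5. S. Boixo, S. T. Flammia, C. M. Caves, and J. M. Geremia, Phys. Rev. Lett. **98**, 090401 (2007).
6. S. Boixo *et al.*, Phys. Rev. A **77**, 012317 (2008).
7. M. Saffman and K. Mølmer, Phys. Rev. Lett. **102**, 240502 (2009).
8. K. Mølmer and A. Sørensen, Phys. Rev. Lett. **82**, 1835 (1999).
9. X. Zhang, Y. Chen, and Y.-C. Liu, arXiv:2602.21839.
10. P. Kitson *et al.*, arXiv:2612.00139.
11. W. Ding, Y. Liu, Z. Zheng, and S. Chen, arXiv:2205.00292.
12. R. Puig *et al.*, arXiv:2412.02754.
13. T. Macrì, A. Smerzi, and L. Pezzè, Phys. Rev. A **94**, 010102(R) (2016).
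14. A. Eickbusch *et al.*, Nat. Phys. **18**, 1464 (2022).
15. M. Yuan *et al.*, arXiv:2312.15783.
16. G. J. Milburn, S. Schneider, and D. F. V. James, Fortschr. Phys. **48**, 801 (2000).
17. B. Yurke and D. Stoler, Phys. Rev. Lett. **57**, 13 (1986).
18. S. Zhao *et al.*, arXiv:2312.05218.
19. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis* (Academic Press, 1980).
20. V. Jurdjevic and H. J. Sussmann, J. Differ. Equations **12**, 313 (1972).
21. F. Albertini and D. D'Alessandro, Linear Algebra Appl. **585**, 1 (2020).
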